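\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ee}{\mathrm{e}}

\title{On the sparsest Cayley graphs containing a graph of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cayley degree of a finite graph $G$ is the least degree of a Cayley graph, of any group, that contains $G$. For graphs with $n$ vertices and maximum degree $\Delta$ a construction of Alon and Capalbo gives the upper bound $O(n^{1-2/\Delta})$. We show that for every fixed $\Delta\ge 34$ the largest Cayley degree of such a graph is $n^{2/3}$ up to polylogarithmic factors. More generally, for graphs of girth at least $g$ it is $n^{2/g}$ up to polylogarithmic factors, and for large $g$ this holds for every $\Delta\ge3$. For connected graphs the upper bound is attained by isometric embeddings.
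\end{abstract}

\maketitle

\section{Introduction}

Let $\cF(n,\Delta,g)$ denote the family of graphs with at most $n$ vertices, maximum degree at most $\Delta$ and no cycle shorter than $g$. For a possibly infinite group $\Gamma$ and a finite set $S=S^{-1}\subseteq\Gamma\setminus\{1\}$, the Cayley graph $\Cay(\Gamma,S)$ joins $x,y\in\Gamma$ whenever $x^{-1}y\in S$. The \emph{Cayley degree} $\cd(G)$ of a graph $G$ is the least $|S|$ such that some $\Cay(\Gamma,S)$ has a subgraph isomorphic to $G$. This paper is about the growth of
\[
\cd(n,\Delta,g):=\max\{\cd(G)\colon G\in\cF(n,\Delta,g)\}
\]
for fixed $\Delta$ and $g$. The case $g=3$ covers all graphs of bounded degree.

Embeddings into Cayley graphs go back to Babai~\cite{Babai}. Babai and S\'os~\cite{BS} and Godsil and Imrich~\cite{GI} bounded the order of the group needed for an induced copy of $G$. For the degree, the best general bound known to us comes from universal graphs. Alon and Capalbo~\cite{AC} take a Ramanujan graph $R$ of large girth on $O(n^{1/\Delta})$ vertices and join two elements of $V(R)^\Delta$ if they are within distance $4$ in at least two coordinates. If $R$ is one of the Cayley graphs from~\cite{LPS}, the result is a Cayley graph too. Their theorem therefore has the following form.

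\begin{theorem}[Alon and Capalbo~\cite{AC}]\label{thm:AC}
For every $\Delta\ge3$ there is a Cayley graph of degree $O(n^{1-2/\Delta})$ that contains all graphs in $\cF(n,\Delta,3)$.
\end{theorem}

The same exponent governs the abelian version of the problem. Alon, Benjamini, Zakharov and Zhukovskii~\cite{ABZZ} proved that, with high probability, every injection of a random $\Delta$-regular graph into an abelian group produces $\Omega(n^{1-2/\Delta})$ different sums along the edges. They also showed that $n^{1-2/\Delta}\mathrm{polylog}(n)$ sums suffice for every graph of maximum degree $\Delta$.

Non-abelian groups do much better when there are no short cycles. Following Gromov~\cite{Gro03}, one labels the edges of $G$ by generators and takes the words on the cycles as relators. Under a small cancellation condition, $G$ embeds isometrically into the resulting group, see~\cite{Oll06}. Osajda~\cite{Osajda} found such labellings with boundedly many generators for sequences of graphs of bounded degree whose girth grows and is comparable to their diameter. Esperet and Giocanti~\cite{EG} considered the problem of minimising the number of generators and reduced it considerably. The condition used in~\cite{EG,Osajda} requires that all paths of length $\lceil g/6\rceil$ carry different words. For connected graphs of fixed girth $g$ it thus needs $\Omega(n^{1/\lceil g/6\rceil})$ generators, which is linear in $n$ for $g\le6$. Table~\ref{tab} collects the known results. Throughout, constants in asymptotic notation may depend on $\Delta$ and $g$.

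\begin{table}[h]
\caption{Earlier results for graphs of maximum degree $\Delta$.}\label{tab}
\begin{center}
\begin{tabular}{|l|r|}
\hline
Cayley degree, all graphs~\cite{AC} & $O(n^{1-2/\Delta})$\\
\hline
Cayley degree, girth comparable to diameter~\cite{EG,Osajda} & bounded\\
\hline
Edge sums in abelian groups, worst case~\cite{ABZZ} & $n^{1-2/\Delta+o(1)}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Less is known about lower bounds. A fixed Cayley graph has only exponentially many connected subgraphs on $n$ vertices up to isomorphism, a fact used for instance in~\cite{BGTT}. This does not bound $\cd(G)$, since the group may depend on $G$. We know of no earlier polynomial lower bound on $\cd(n,\Delta,g)$.

\subsection{New results}
Our first theorem gives an exponent that does not depend on the maximum degree. A subgraph is \emph{isometric} if its distances agree with those of the host graph.

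\begin{theorem}\label{thm:upper}
Let $g\ge3$ and $\Delta\ge3$ be integers. Every connected $G\in\cF(n,\Delta,g)$ is an isometric subgraph of a Cayley graph of degree $O(n^{2/g}\ln^2n)$. In particular, $\cd(n,\Delta,g)=O(n^{2/g}\ln^2n)$.
\end{theorem}

The exponent is best possible, even if the embedding need not be isometric.

\begin{theorem}\label{thm:lower}
We have $\cd(n,\Delta,g)=\Omega\bigl(n^{2/g}/\ln^{3/g}n\bigr)$ in each of the following cases:
\begin{enumerate}
\item $g\ge3$ and $\Delta\ge34$;\label{case:all}
\item $g\ge126$ and $\Delta\ge3$.\label{case:cubic}
\end{enumerate}
\end{theorem}

Hence, for every fixed $\Delta\ge34$, there are $c,C>0$ with
\[
c\,\frac{n^{2/3}}{\ln n}\le\cd(n,\Delta,3)\le C\,n^{2/3}\ln^2n
\]
for all large $n$, and for triangle-free graphs the exponent is $1/2$. Already graphs of maximum degree $3$ can have polynomial Cayley degree. Some assumption on $\Delta$ is needed in~\eqref{case:all}, because for $\Delta\le5$ Theorem~\ref{thm:AC} gives an exponent below $2/3$.

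The exponent $2/g$ is that of Gromov's random groups. With $k$ generators and random relators of length $g$, these collapse at about $k^{g/2}$ relators, see~\cite{Gro93,Oll04} and, for $g=3$,~\cite{ALS,Zuk}. Theorem~\ref{thm:upper} reaches this density although the cycles of $G$ may overlap arbitrarily. Theorem~\ref{thm:lower} says that for some graphs no labelling does substantially better.

\subsection{Organization of the paper}
Section~\ref{sec:sparse} introduces sparse labellings and proves that they exist. In Section~\ref{sec:upper} we combine them with planar separators to obtain Theorem~\ref{thm:upper}. Section~\ref{sec:lower} can be read independently. It contains the proof of Theorem~\ref{thm:lower} and ends with an open problem. The constants $34$ and $126$ have not been optimised.

\section{Sparse labellings}\label{sec:sparse}

Fix $G\in\cF(n,\Delta,g)$. Two different edges of $G$ are \emph{close} if they lie on a common walk of length at most $2g$. Put
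\[
M:=\Delta n,\qquad D:=2\Delta^{2g},\qquad B:=24D^2 .
\]
Then $G$ has at most $M$ edges, and each of them is close to at most $D$ others. Closeness defines a graph on every set $U\subseteq E(G)$. We call its components the \emph{clusters} of $U$ and denote their number by $\kappa(U)$. Given a labelling $\lambda\colon E(G)\to[k]$, let $\rho(U):=|U|-|\lambda(U)|$ be the number of repetitions of labels in $U$.

\begin{definition}[$(q,K)$-sparse labellings]
Let $q>1$ and let $K\ge2$ be an integer. A labelling $\lambda$ is \emph{$(q,K)$-sparse} if every $U\subseteq E(G)$ with $1\le|U|\le K$ satisfies
\begin{equation}\label{eq:sparse}
q^{\rho(U)}\le M^{\kappa(U)-1}B^{|U|}.
\end{equation}
\end{definition}

As in~\cite{Osajda}, we find a labelling with the local lemma~\cite[Lemma~5.1.1]{AS}. Let finitely many events $\mathcal{A}_i$ have a dependency graph with adjacency relation $\sim$. The lemma states that they can all be avoided if there are $x_i\in[0,1)$ with $\Pr(\mathcal{A}_i)\le x_i\prod_{j\sim i}(1-x_j)$ for every $i$.

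\begin{lemma}\label{lem:exist}
There is a $(q,K)$-sparse labelling of $G$ with $k=\lceil Kq\rceil$ labels.
\end{lemma}

\begin{proof}
Choose the labels independently and uniformly. For $1\le|U|\le K$ let $\mathcal{A}_U$ be the event that~\eqref{eq:sparse} fails. If we expose the labels of $U$ one at a time, each repeats an earlier one with conditional probability at most $K/k\le1/q$. So $\Pr(\rho(U)\ge t)\le2^{|U|}q^{-t}$ for every integer $t\ge0$, and therefore
\[
x_U:=2^{|U|}\Pr(\mathcal{A}_U)\le(4/B)^{|U|}M^{1-\kappa(U)}.
\]

Fix an edge $e$ and consider the sets $U\ni e$ of size $u$. List the clusters of $U$, starting with the one that contains $e$. There are fewer than $2^u$ possible sequences of cluster sizes. For a sequence of length $\kappa$, there are at most $M^{\kappa-1}$ ways to pick one edge in each cluster but the first. A cluster of size $j$ is traced from any of its members by $2(j-1)$ moves between close edges, so at most $D^{2u}$ choices remain. Hence
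\[
\sum_{U\ni e}x_U\le\sum_{u\ge1}(8D^2/B)^u=\frac12 .
\]
The event $\mathcal{A}_U$ is mutually independent of the events $\mathcal{A}_{U'}$ with $U'\cap U=\emptyset$, and
\[
x_U\prod_{U'\cap U\ne\emptyset}(1-x_{U'})\ge x_U\prod_{e\in U}\Bigl(1-\sum_{U'\ni e}x_{U'}\Bigr)\ge x_U2^{-|U|}=\Pr(\mathcal{A}_U).
\]
Thus the local lemma applies.
\end{proof}

A derivation in a group may use the same edge of $G$ many times, so we need a version of~\eqref{eq:sparse} with multiplicities. We sort the edges by multiplicity, which is how repeated relators are handled for random groups~\cite{Oll04}.

\begin{lemma}\label{lem:multi}
Let $\lambda$ be $(q,K)$-sparse, let $f\ge0$, and let $A_0,A_1,\dots,A_f\subseteq E(G)$ have total size $a:=\sum_{i=0}^f|A_i|$ with $1\le a\le K$. Suppose that for each $i\ge1$ the edges in $A_i$ are pairwise close. Call $(i,e)$ an \emph{occurrence} if $e\in A_i$. If there are $t$ disjoint pairs of occurrences $\{(i,e),(i',e')\}$, each with $e\ne e'$ and $\lambda(e)=\lambda(e')$, then
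\[
q^t\le M^{f+\kappa(A_0)-1}B^a .
\]
\end{lemma}

\begin{proof}
Let $\mu(e)$ be the number of occurrences of $e$. For $1\le\tau\le\max\mu$ put $U_\tau:=\{e\colon\mu(e)\ge\tau\}$. These sets are nonempty and $\sum_\tau|U_\tau|=a$.

For each $j\in\lambda(U_1)$ choose an edge $e_j$ of label $j$ with $\mu(e_j)$ largest. Each of the $t$ pairs contains an occurrence of an edge that was not chosen. Hence
\begin{equation}\label{eq:rho}
t\le a-\sum_j\mu(e_j)=\sum_\tau\bigl(|U_\tau|-|\lambda(U_\tau)|\bigr)=\sum_\tau\rho(U_\tau).
\end{equation}

Order $U_1$ so that $\mu$ is non-increasing, and call an edge a \emph{peak} if it precedes all edges of $U_1$ that are close to it. Every $U_\tau$ is an initial segment of this order, so the first edge of each of its clusters is a peak. Thus $\kappa(U_\tau)$ is at most the number of peaks in $U_\tau$. For $\tau=1$ we use a different bound. At most $\kappa(A_0)$ clusters of $U_1$ meet $A_0$, and every other cluster contains a peak outside $A_0$. Summing over $\tau$ gives
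\begin{equation}\label{eq:kappa}
\sum_\tau\kappa(U_\tau)\le\kappa(A_0)+\sum_{e\text{ peak}}|\{i\ge1\colon e\in A_i\}|\le\kappa(A_0)+f,
\end{equation}
where the last step holds because no two peaks are close. Now multiply~\eqref{eq:sparse} over the sets $U_\tau$, of which there is at least one, and apply~\eqref{eq:rho} and~\eqref{eq:kappa}.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The components of a graph can be joined without creating cycles so that degrees grow by at most $2$. It therefore suffices to prove the first assertion. We will show that a shortcut in the group defined by a sparse labelling yields a plane graph with many repeated labels. Cutting this graph into small pieces then contradicts Lemma~\ref{lem:multi}. The cutting is done by the following result.

\begin{theorem}[Lipton and Tarjan~\cite{LT}]\label{thm:LT}
There is a constant $c_0\ge1$ such that, for every $b\ge1$, every planar graph on $N$ vertices has a set of at most $c_0N/\sqrt b$ vertices whose removal leaves only components with at most $b$ vertices.
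\end{theorem}

\subsection{The group}
Let $G\in\cF(n,\Delta,g)$ be connected and put
\[
q:=\ee^6B^4M^{2/g},\qquad b:=\lceil(4gc_0\ln n)^2\rceil,\qquad K:=2gb .
\]
We may assume that $n$ is so large that $q\le n$ and $M\le n^2$. Lemma~\ref{lem:exist} provides a $(q,K)$-sparse labelling $\lambda$ with $k=O(n^{2/g}\ln^2n)$ labels.

Orient the edges of $G$ arbitrarily and take letters $s_1^{\pm1},\dots,s_k^{\pm1}$. A step along an edge $e$ reads $s_{\lambda(e)}$ if it follows the orientation and $s_{\lambda(e)}^{-1}$ otherwise. In this way every walk $W$ reads a word $\omega(W)$. Let
\[
\Gamma:=\langle s_1,\dots,s_k\mid\omega(W)\text{ for all closed walks }W\text{ in }G\rangle,
\]
and let $S$ consist of the nontrivial elements of $\Gamma$ among the $s_i^{\pm1}$. Then $|S|\le2k$.

Fix a vertex $v_0$, and let $\varphi(v)\in\Gamma$ be the element read along any walk from $v_0$ to $v$. For a walk $P$ let $d(P)$ be the distance in $G$ between its ends. We will prove that
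\begin{equation}\label{eq:goal}
\text{every word $w$ with $w=\omega(P)$ in $\Gamma$ has length at least $d(P)$.}
\end{equation}
A shortest path between the ends of $P$ reads such a word of length exactly $d(P)$. So~\eqref{eq:goal} says that $\varphi$ preserves distances, and hence embeds $G$ isometrically into $\Cay(\Gamma,S)$.

\subsection{Pictures}
We work with the standard duals of van Kampen diagrams. A \emph{picture} is a finite multigraph drawn on the sphere without crossings, possibly disconnected and with loops, together with the data below. To distinguish it from $G$ we speak of its \emph{nodes} and \emph{arcs}.
\begin{itemize}
\item Every half-arc carries a letter, and the two halves of an arc carry inverse letters.
\item One node is the \emph{root}. In clockwise order, its half-arcs are the steps of a walk $P$ in $G$, followed by $r\ge0$ \emph{spare} half-arcs. The walk $P$ may have length $0$.
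\item At every other node, the half-arcs in clockwise order are the steps of a closed walk in $G$ of positive length.
\end{itemize}
A half-arc that is a step carries the letter which this step reads. The letters on spare half-arcs are arbitrary. A picture is \emph{bad} if $r<d(P)$.

\begin{lemma}\label{lem:picture}
If~\eqref{eq:goal} fails, then there is a bad picture with the following properties:
\begin{enumerate}
\item the walk $P$ is a path, and the walks at all other nodes are cycles of $G$;\label{p:simple}
\item the two halves of an arc are never steps along the same edge of $G$;\label{p:reduced}
\item there is no loop at the root.\label{p:loop}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ and $w$ violate~\eqref{eq:goal}. The word $\omega(P)w^{-1}$ is trivial in $\Gamma$. So it arises from the empty word by inserting relators and by inserting or deleting pairs of consecutive inverse letters. We start with an isolated root and carry out these operations on the word around it. To insert $\omega(W)$, join the root by parallel arcs to a new node, which receives the reverse of $W$. To insert a pair of letters, add a loop. To delete a pair, detach the two half-arcs from the root and fuse their arcs into one, or delete the arc if they belong to the same loop. The outcome is a picture with $r=|w|$, which is bad.

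Among all bad pictures choose one with the fewest arcs and, subject to this, the most nodes. This is possible because only the root can be isolated.

Suppose that $P$ repeats a vertex, or that one of the closed walks repeats a vertex other than by returning to its start at the end. Move the consecutive half-arcs of the closed subwalk between the two visits to a new node. This creates no crossings, keeps the ends of $P$ and the number of arcs, and adds a node, a contradiction. So $P$ is a path, and every closed walk is a cycle or goes back and forth along one edge. In the latter case we can remove the node and fuse its two arcs, or delete its loop, which saves an arc. This proves~\eqref{p:simple}.

Suppose that the halves of an arc are steps along the same edge. Their letters are inverse, so they are a step $e$ and its reverse $\bar e$. By~\eqref{p:simple} they belong to different nodes. Write the walks at these nodes as $W_1eW_2$ and, up to cyclic rotation, $\bar eW_3$, where the second node is not the root. Contracting the arc gives a node with the walk $W_1W_3W_2$, which has the same ends as $W_1eW_2$. We obtain a bad picture with fewer arcs, and~\eqref{p:reduced} follows.

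Finally, suppose that there is a loop at the root. It divides the sphere into two sides. We show that one side, together with the root and without the loop, is a bad picture, contrary to minimality.

If both halves of the loop are spare, take the side that contains the steps of $P$.

If exactly one half is a step $e$, write $P=P_1eP_2$. The two sides are pictures with walks $P_1$ and $P_2$ at the root. Together they have $r-1<d(P)-1\le d(P_1)+d(P_2)$ spare half-arcs, so one of them is bad.

If both halves are steps, write $P=P_1eP_2e'P_3$. Were $P_2$ of length $0$, two close edges would have the same label, and~\eqref{eq:sparse} would give $q\le B^2$, which is false. So $P_2$ is a path of positive length. Its side has no spare half-arcs and is therefore bad.
\end{proof}

\subsection{Cutting a picture into small pieces}
Assume that~\eqref{eq:goal} fails and take the picture from Lemma~\ref{lem:picture}. Let $p$ be the length of $P$ and let $h$ be the total length of the cycles at the other nodes. We have $p\ge d(P)>r$. There is no loop at the root, so $h\ge p+r\ge1$ and exactly $r$ arcs have a spare half. The number of arcs whose halves are both steps is therefore
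\[
\frac{h+p+r}2-r>\frac h2 .
\]

We define a planar multigraph $Q$ as follows. Delete the arcs with a spare half. Every cycle of $G$ has length at least $g$, so it can be divided into \emph{segments} of at least $g$ and fewer than $2g$ consecutive steps. Split every node other than the root into one vertex for each segment of its cycle. There are at most $h/g$ segments in total. Replace the root by a path on $p$ vertices, the $i$-th of which receives the $i$-th step of $P$. Then $Q$ has at most $2h$ vertices and maximum degree at most $2g$.

Apply Theorem~\ref{thm:LT} to $Q$, and delete all edges at the vertices of the set that it provides. We lose at most $4gc_0h/\sqrt b\le h/\ln n$ edges, and every remaining component has at most $b$ vertices.

Consider one component. Let $A_1,\dots,A_f$ be the edge sets of its segments, and let $A_0$ consist of the edges of $P$ that belong to it. The total size of these sets is between $1$ and $2gb=K$, and the edges of a segment are pairwise close. By parts~\eqref{p:simple} and~\eqref{p:reduced} of Lemma~\ref{lem:picture}, the arcs that survive in the component are disjoint pairs of occurrences as required in Lemma~\ref{lem:multi}.

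We multiply the conclusions of Lemma~\ref{lem:multi} over all components. More than $h/2-h/\ln n$ arcs survive. The sizes of the sets add up to $h+p\le2h$, and the numbers $f$ add up to at most $h/g$. The path that replaced the root falls into at most $1+h/\ln n$ pieces. Consecutive edges of $P$ are close, so this also bounds the sum of the numbers $\kappa(A_0)$. As there is at least one component, we get
\[
q^{h/2-h/\ln n}<M^{h/g+h/\ln n}B^{2h}.
\]
Take $h$-th roots and use $q^{1/\ln n}\le\ee$ and $M^{1/\ln n}\le\ee^2$. This gives $q^{1/2}<\ee^3B^2M^{1/g}$, contradicting the choice of $q$. Hence~\eqref{eq:goal} holds, and Theorem~\ref{thm:upper} is proved.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

As in the abelian case~\cite{ABZZ}, we replace the unknown host by a group from a short list and then count graphs. For arbitrary groups this requires specially built graphs, whose cycles are all generated by triangles. An embedding of such a graph lifts to the group defined by the triangular relations of the host alone. We will see that there are few such groups, while the graphs can still encode arbitrary permutations.

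\subsection{Triangular presentations}
The next proof uses a graph on pairs of letters, similar to the Kikuchi graphs of~\cite{GKM}. Its edges are counted by a variant of the known $O(N\log N)$ bound for properly edge-coloured graphs in which no cycle has a colour exactly once, see~\cite{KMSV,Sud}.

\begin{lemma}\label{lem:relators}
Let $X_1,X_2,X_3$ be disjoint nonempty finite alphabets, and let $R$ be a set of words $xyz$ with $x\in X_1$, $y\in X_2$ and $z\in X_3$. Suppose that any two words of $R$ share at most one letter, and that no word of $R$ lies in the normal closure of the others in the free group on $X:=X_1\cup X_2\cup X_3$. Then, with $N:=|X_1|^2+|X_2|^2$,
\[
|R|\le|X_3|+\sqrt{|X_3|\,N\log_2N}.
\]
\end{lemma}

\begin{proof}
Define a graph $J$ on $(X_1\times X_1)\cup(X_2\times X_2)$. For every ordered pair of different words $xyz,x'y'z\in R$ with the same last letter, join $(x,x')$ to $(y,y')$. We say that this edge \emph{uses} both words. Two letters determine a word of $R$. Hence different ordered pairs give different edges, and the edges that use a fixed word form a matching.

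Fix $w\in R$. Assign to the vertices of $J$ values in the group $\langle X\mid R\setminus\{w\}\rangle$, namely $x'^{-1}x$ to $(x,x')$ and $y'y^{-1}$ to $(y,y')$. The ends of the edge above have the same value exactly if $xy=x'y'$ in this group. This holds if the edge does not use $w$. It fails if the edge uses $w$, since otherwise $w$ would follow from the other relators.

We claim that every set of $u\ge1$ vertices spans at most $u\log_2u$ edges. Suppose that the set spans an edge, and let $w$ be a word used by this edge. Grouping the vertices by their values for $w$, we split the set into nonempty parts of sizes $u_1\le u_2$ such that all edges between the parts use $w$. There are at most $u_1$ such edges. By induction the set spans at most $u_1\log_2u_1+u_2\log_2u_2+u_1\le u\log_2u$ edges.

If $d_z$ words of $R$ end in $z$, then the claim and the Cauchy--Schwarz inequality give
\[
\frac{|R|^2}{|X_3|}-|R|\le\sum_{z\in X_3}d_z(d_z-1)=|E(J)|\le N\log_2N,
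\]
and the lemma follows.
\end{proof}

Cyclic shifts of a word are conjugate, so the lemma also holds with the three alphabets permuted cyclically.

\subsection{Encoding permutations by triangles}
Let $\ell\ge2$, $m:=2^\ell$ and $T:=3\ell-1$. Let $c_1,\dots,c_T$ be the sequence $1,2,\dots,\ell,\dots,2,1$ followed by $1,2,\dots,\ell$. We use the rearrangeability of the Bene\v{s} network.

\begin{theorem}[Bene\v{s}~\cite{Benes}]\label{thm:benes}
Every permutation of $\{0,1\}^\ell$ equals $\beta_{2\ell-1}\circ\dots\circ\beta_1$ for some permutations $\beta_i$ of $\{0,1\}^\ell$ such that $\beta_i$ changes no coordinate other than $c_i$.
\end{theorem}

For binary strings $x$ and $x'$ of the same length, write $x\sim_ix'$ if they agree in all coordinates other than $c_i$. This includes $x=x'$. For a nonempty string $x$ let $x^-$ be $x$ without its last digit. The \emph{tower} $Z$ has the vertices $(i,x)$, where $0\le i\le T$ is the \emph{level} and $x$ is a binary string of length at most $\ell$. Its edges have three types:
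\begin{itemize}
\item type $1$ joins $(i,x)$ to $(i,x^-)$ for nonempty $x$;
\item type $2$ joins $(i-1,x)$ to $(i,x')$ for $x\sim_ix'$;
\item type $3$ joins $(i-1,x)$ to $(i,(x')^-)$ for nonempty $x\sim_ix'$.
\end{itemize}
On each level the edges of type $1$ form a binary tree with $m$ leaves.

Let $\pi$ be a permutation of $\{0,1\}^\ell$, and factor $\pi^{-1}$ as in Theorem~\ref{thm:benes}. Every $u\in\{0,1\}^\ell$ has a \emph{track} $(x_i,y_i)_{0\le i\le T}$, which starts at $(x_0,y_0)=(u,\pi(u))$. For $1\le i\le2\ell-1$ we put $(x_i,y_i):=(u,\beta_i(y_{i-1}))$, so that the track reaches $(u,u)$. For larger $i$ we obtain $(x_i,y_i)$ by setting coordinate $c_i$ of both previous strings to $0$. All tracks end in the same pair.

Take two towers $Z$ and $Z^*$, marking the vertices of the second by a star. For every track add the \emph{rungs} $(i,x_i)(i,y_i)^*$ for $0\le i\le T$, which get type $1$, and the edges $(i-1,x_{i-1})(i,y_i)^*$ for $1\le i\le T$, which get type $3$. An edge that arises from several tracks is added only once. Call the resulting graph $L_\pi$. Its rungs form a matching, and level $T$ has just one rung. Every vertex lies in at most two of the added edges of type $3$.

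\begin{lemma}\label{lem:lift}
Let $\psi$ assign elements of a group $\Gamma'$ to the ordered pairs of adjacent vertices of $L_\pi$. Suppose that $\psi(v,u)=\psi(u,v)^{-1}$ and that the product of $\psi$ around every triangle is $1$. Then there is a map $\varphi'\colon V(L_\pi)\to\Gamma'$ with $\psi(u,v)=\varphi'(u)^{-1}\varphi'(v)$ for all edges $uv$.
\end{lemma}

\begin{proof}
The binary trees, the edges of type $2$ between empty strings and the rung on level $T$ form a spanning tree of $L_\pi$. Choose $\varphi'$ so that the required equation holds on this tree, and call an edge \emph{good} if the equation holds for it. The product of $\psi$ around a $4$-cycle with a chord is $1$. So if three edges of such a cycle are good, then so is the fourth.

For nonempty $x\sim_ix'$, the $4$-cycle $(i-1,x)$, $(i,x')$, $(i,(x')^-)$, $(i-1,x^-)$ has a chord of type $3$. By induction on the length of $x$, all edges of type $2$ in both towers are good. For every track, the $4$-cycle $(i-1,x_{i-1})$, $(i,x_i)$, $(i,y_i)^*$, $(i-1,y_{i-1})^*$ has a chord as well. By downward induction on the level, all rungs are good. Finally, every edge of type $3$ lies in a triangle with two good edges, so it is good.
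\end{proof}

Let $\Theta$ be the incidence graph of the projective plane of order $8$. It is bipartite and $9$-regular, has no $4$-cycle, and has $146$ vertices and $657$ edges. Given permutations $\pi_e$ of $\{0,1\}^\ell$ for $e\in E(\Theta)$, we define a graph $F$ as follows. Take a tower for every vertex of $\Theta$. For every $e\in E(\Theta)$ add edges between the towers at its ends so that they form $L_{\pi_e}$, with the tower of the line as $Z^*$.

\begin{lemma}\label{lem:F}
The graph $F$ has $O(m\ln m)$ vertices and the following properties:
\begin{enumerate}
\item every vertex lies in at most $10$, $4$ and $20$ edges of type $1$, $2$ and $3$, respectively;\label{F:degree}
\item every triangle has one edge of each type;\label{F:triangle}
\item every $4$-cycle has at most two edges of type $1$.\label{F:square}
\end{enumerate}
\end{lemma}

\begin{proof}
Each tower has fewer than $6m\ell$ vertices. Inside a tower, the numbers of edges of the three types at a vertex are at most $1,4,2$ if its string has length $\ell$, and at most $3,4,6$ otherwise. Only vertices of the first kind receive further edges, at most $9$ of type $1$ and $18$ of type $3$. This gives~\eqref{F:degree}.

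Colour the vertex $(i,x)$ with $(|x|+\sigma,i)\in\mathbb{Z}_2^2$, where $\sigma=0$ in the towers of points and $\sigma=1$ in the towers of lines. Edges of type $1$, $2$ and $3$ change the colour by $(1,0)$, $(0,1)$ and $(1,1)$. This proves~\eqref{F:triangle}. It also shows that a $4$-cycle violating~\eqref{F:square} has only edges of type $1$. Such a cycle does not lie in one binary tree and $\Theta$ is bipartite, so it has two or four rungs. The rungs between two towers form a matching, so four rungs would give a $4$-cycle in $\Theta$. Two rungs would join the same two towers and hence be disjoint. Each of the other two edges would then join two leaves of a binary tree, which is impossible.
\end{proof}

\subsection{Counting}
Put $a_1:=\lfloor g/3\rfloor$, $a_2:=\lfloor(g+1)/3\rfloor$ and $a_3:=\lfloor(g+2)/3\rfloor$. These numbers add up to $g$, none exceeds $g/2$, and at least two of them are equal. For a subset $S$ of a group let $S^a$ be the set of products of $a$ elements of $S$.

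A \emph{$k$-realisation} of $F$ consists of a group $\Gamma$, a set $S=S^{-1}\subseteq\Gamma$ with $|S|\le k$, and an injection $\varphi\colon V(F)\to\Gamma$ such that $\varphi(u)^{-1}\varphi(v)\in S^{a_j}$ for every edge $uv$ of type $j$.

\begin{lemma}\label{lem:count}
Let $\ell$ be large and $k\ge2$. If $F$ has a $k$-realisation for every choice of the permutations $\pi_e$, then $k^{g/2}=\Omega(m/\sqrt{\ln m})$.
\end{lemma}

\begin{proof}
We may assume that $k^{g/2}\le m$, and so $k^{a_1}\le m^{2/3}$. Fix the permutations and a $k$-realisation $(\Gamma,S,\varphi)$. For $j=1,2,3$ name the elements of $S^{a_j}$ by the letters of the alphabet $X_j:=\{j\}\times[|S^{a_j}|]$. For $x\in X_j$ let $\bar x\in X_j$ be the name of the inverse element.

Let $R$ be the set of all words $xyz$ with $x\in X_1$, $y\in X_2$, $z\in X_3$ whose value in $\Gamma$ is $1$. Any two of them share at most one letter. Choose a minimal $R_0\subseteq R$ with the same normal closure as $R$ in the free group. We apply Lemma~\ref{lem:relators} to $R_0$, with the alphabets permuted cyclically so that the first two have equal $a_j$. Since $|X_j|\le k^{a_j}$, this gives
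\[
|R_0|\le k^{g/2}+\sqrt{2k^g\log_2(2k^g)}=O\bigl(k^{g/2}\sqrt{\ln k}\bigr).
\]
Define
\[
\Gamma':=\langle X_1\cup X_2\cup X_3\mid R_0\text{ and }x\bar x\text{ for all letters }x\rangle .
\]
This presentation is determined by the sizes of the alphabets, the involution $x\mapsto\bar x$ and the set $R_0$, which is chosen from at most $k^g$ words. So there are only $\exp(O(k^{g/2}\ln^{3/2}k))$ possibilities for it.

For an edge $uv$ of type $j$, let $\psi(u,v)\in X_j$ be the name of $\varphi(u)^{-1}\varphi(v)$. We make a record of the following data:
\begin{itemize}
\item the presentation of $\Gamma'$;
\item the letters $\psi((0,x),(0,x^-))$ in each of the $146$ towers;
\item for every $e\in E(\Theta)$ and $u\in\{0,1\}^\ell$, the letter $\psi((0,u),(0,\pi_e(u))^*)$;
\item for every $e\in E(\Theta)$, the string $\pi_e(0\dots0)$.
\end{itemize}

We claim that the record determines every $\pi_e$. By Lemma~\ref{lem:F}\eqref{F:triangle}, every triangle of $L_{\pi_e}$ reads a word of $R$ when traversed suitably. So Lemma~\ref{lem:lift} applies to $\psi$, viewed as a map to $\Gamma'$, and yields $\varphi'\colon V(L_{\pi_e})\to\Gamma'$. After a left translation we may assume that $\varphi'$ sends the empty string on level $0$ of $Z$ to $1$. Evaluating the letters defines a homomorphism $\Gamma'\to\Gamma$. As $L_{\pi_e}$ is connected, it takes $\varphi'$ to a left translate of $\varphi$. Hence $\varphi'$ is injective.

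The recorded letters determine $\varphi'$ on level $0$ of $Z$. Both ends and the letter of one rung are recorded, so $\varphi'$ is determined on level $0$ of $Z^*$ as well. For every $u$ the record now determines the element $\varphi'((0,\pi_e(u))^*)$ of $\Gamma'$, and by injectivity this determines $\pi_e(u)$. The claim follows.

The second and third items of the record contain at most $(2\cdot146+657)m=949m$ letters of $X_1$, and $k^{949a_1m}\le m^{633m}$. Comparing the number of choices of permutations with the number of records, we get
\[
(m/\ee)^{657m}\le(m!)^{657}\le\exp\bigl(O(k^{g/2}\ln^{3/2}k)\bigr)\cdot m^{633m}\cdot m^{657}.
\]
Thus $k^{g/2}\ln^{3/2}k=\Omega(m\ln m)$, and the lemma follows since $k\le m$.
\end{proof}

\subsection{\texorpdfstring{Proofs of~\eqref{case:all} and~\eqref{case:cubic}: adjusting girth and degree}{Proofs of (1) and (2): adjusting girth and degree}}
In each case we turn $F$ into a graph $G$ with $O(m\ln m)$ vertices, maximum degree at most $\Delta$ and girth at least $g$. We will have $V(F)\subseteq V(G)$, and the ends of every edge of $F$ of type $j$ will be joined in $G$ by a path of length $a_j$.

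For~\eqref{case:all}, replace every edge of type $j$ by a path of length $a_j$. By Lemma~\ref{lem:F} the maximum degree is at most $34$. A triangle of $F$ becomes a cycle of length $g$. A $4$-cycle gets length at least $2a_1+2a_2\ge g$, and a longer cycle gets length at least $5a_1\ge g$.

For~\eqref{case:cubic}, delete the edges of $F$ and make every vertex $v$ the root of a tree. The root has three children, one for each type, and each child is the root of a complete binary tree with $16$ leaves. These leaves are at distance $5$ from $v$. For every edge $uv$ of $F$ of type $j$, join a leaf in the $j$-th branch at $u$ to a leaf in the $j$-th branch at $v$ by a new path of length $a_j-10$. By Lemma~\ref{lem:F}\eqref{F:degree} we can use every leaf at most twice, so the maximum degree is $3$.

A cycle of this graph contains at least three new paths. If it contains exactly three, they come from a triangle of $F$ and have different types. The cycle then passes through the three roots and has length $g$. Otherwise its length is at least $4(a_1-10)\ge3a_1+2\ge g$, because $a_1\ge42$.

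In both cases choose $\ell$ as large as possible such that $G$ has at most $n$ vertices for every choice of the permutations. Then $m=\Theta(n/\ln n)$. Let $k:=\cd(n,\Delta,g)$. Each of the graphs $G$ embeds into a Cayley graph of degree at most $k$, and restricting the embedding to $V(F)$ gives a $k$-realisation of $F$. By Lemma~\ref{lem:count} we have $k^{g/2}=\Omega(n/\ln^{3/2}n)$, which proves Theorem~\ref{thm:lower}.\qed

\subsection{A problem on finite groups}
Our results leave the exponent undetermined when both $\Delta\le33$ and $g\le125$. They also leave open what happens if the host has to be finite. The lower bound holds for all groups, but the groups of Section~\ref{sec:upper} are given by presentations, and we do not know whether they have finite quotients in which $G$ remains embedded. The groups in Theorem~\ref{thm:AC} are finite, but their exponent tends to $1$ as $\Delta$ grows.

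\begin{problem}
Is there an $\varepsilon>0$ such that, for every fixed $\Delta$, each graph in $\cF(n,\Delta,3)$ is a subgraph of a Cayley graph of a finite group with degree $O(n^{1-\varepsilon})$?
\end{problem}

\end{document}
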